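# Abelian complex structures: a structure theorem in all dimensions and the classification in dimension eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Lie algebra with an abelian complex structure is canonically built from a unital commutative algebra, a nilpotent Lie algebra with an abelian complex structure, and two antilinear maps. These data form a complete invariant. We then classify all abelian complex structures in dimension 8, together with the Lie algebras that carry them.

## 1. Introduction

A *pair* is a finite-dimensional real Lie algebra $\mathfrak g$ with an abelian complex structure, that is, an endomorphism $J$ with $J^2=-1$ and $[Jx,Jy]=[x,y]$. Isomorphisms of pairs are required to commute with $J$. We write $\mathfrak g'$ for the commutator ideal, $\mathfrak z(\mathfrak g)$ for the centre, and $\mathfrak g^\infty$ for the stable term of the lower central series.

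A real commutative associative algebra $A$ gives a pair $\mathfrak{aff}(A)=A\oplus JA$, in which $A$ and $JA$ are abelian and $[Ja,b]=ab$.

### Previous results

Andrada, Barberis and Dotti [1] classified the pairs of dimension 6 and their underlying Lie algebras. To my knowledge, no higher dimension has been completely classified.

In dimension 8, Rodríguez Valencia [10] constructed 2-step nilpotent families, and Andrada and Villacampa [3] studied pairs with balanced metrics. Pizarro and Villacampa [9] recently classified the nilpotent pairs with exactly three independent closed $(1,0)$-forms. These are all 2-step nilpotent.

In arbitrary dimension, Barberis and Dotti [4] showed that every pair has a filtration whose quotients are central extensions of algebras $\mathfrak{aff}(A)$. By [2], a pair with $\mathfrak g=\mathfrak g'\oplus J\mathfrak g'$ is some $\mathfrak{aff}(A)$. Fusi and Gentili [5] proved that every pair is the semidirect product of a product of copies of $\mathfrak{aff}(\mathbb R)$ and $\mathfrak{aff}(\mathbb C)$ with its maximal $J$-solvable ideal.

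### New results

A *datum* $(\mathfrak n,W,\rho,\zeta)$ consists of a nilpotent pair $\mathfrak n$, viewed as a complex vector space through $J$, a finite-dimensional complex vector space $W$ (possibly zero), and antilinear maps
$$\rho:\mathfrak n\to\operatorname{End}_{\mathbb C}W,\qquad \zeta:W\to\mathfrak z(\mathfrak n),$$
subject to two conditions:

- **(C1)** $\rho(\mathfrak n')=0$, the operators $\rho(x)$ commute, and one of them is invertible.
- **(C2)** $\rho(\zeta v)w=\rho(\zeta w)v$ for all $v,w\in W$, and every $\rho(\zeta v)$ is nilpotent.

Let $\mathfrak s(\mathfrak n,W,\rho,\zeta)$ be the Lie algebra $\mathfrak n\ltimes_\rho W$, with $W$ abelian, equipped with
$$J(x+w)=Jx+\zeta w+iw .$$

**Theorem A.** *Every pair is isomorphic to a direct product*
$$\mathfrak{aff}(A)\times\mathfrak s(\mathfrak n,W,\rho,\zeta),$$
*where $A$ is a unital commutative associative real algebra (possibly zero) and $(\mathfrak n,W,\rho,\zeta)$ is a datum. Every such product is a pair. Two such products are isomorphic if and only if their algebras $A$ are isomorphic and their data are isomorphic.*

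**Theorem B.** *Theorems 3.1 and 4.2 list all pairs of dimension 8, each exactly once up to isomorphism.*

**Theorem C.** *Theorems 5.1 and 5.2 list all 8-dimensional Lie algebras admitting an abelian complex structure, each exactly once. The nilpotent ones consist of 37 algebras and a one-parameter family of pairwise non-isomorphic 4-step algebras.*

Section 5 also determines which pair lies on which Lie algebra. Thus both parts of the classification in [1] are extended to dimension 8. The non-abelian members of rows N1–N6 below are the case treated in [9], and are included for completeness. An infinite family of 8-dimensional nilpotent Lie algebras with complex structures that are not abelian was found in [7].

## 2. Proof of Theorem A

In any pair, $[Jx,y]=-[x,Jy]$, so the centre is $J$-invariant. The ideal $\mathfrak g'$ is abelian [8]. Hence the operators $\operatorname{ad}_x|_{\mathfrak g'}$ commute.

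Following [1, 2], put $ab=[Ja,b]$ for $a,b\in\mathfrak g'$. This product is commutative, and
$$[x,ab]=a[x,b]\qquad(x\in\mathfrak g).\tag{1}$$
Taking $x=Jc$ shows that it is associative. Call this algebra $B(\mathfrak g)$, and call the pair *reduced* if $B(\mathfrak g)$ is nilpotent.

### Step 1. Splitting off $\mathfrak{aff}(A)$

Choose an idempotent $e\in B=B(\mathfrak g)$ with $A=eB$ of maximal dimension. Then $B=A\times B_0$, where $B_0$ is the annihilator of $e$. The algebra $B_0$ has no nonzero idempotent, so it is nilpotent. In particular, $A$ is the ideal generated by all idempotents.

By (1), $[\mathfrak g,A]\subset A$, and therefore $[\mathfrak g,JA]\subset A$. If $a=Jb$ with $a,b\in A$, then $b=[Jb,e]=[a,e]=0$. So $\mathfrak a=A\oplus JA$ is a $J$-invariant ideal isomorphic to $\mathfrak{aff}(A)$. Its centre is zero. Its centralizer $\mathfrak s$ is therefore a $J$-invariant ideal with $\mathfrak a\cap\mathfrak s=0$.

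For $x\in\mathfrak g$, put
$$z=x-J[x,e]-[Jx,e].$$
Then $x-z\in\mathfrak a$ and $[z,e]=[Jz,e]=0$. By (1), $[z,a]=0$ and $[z,Ja]=-[Jz,a]=0$ for all $a\in A$. Thus $\mathfrak g=\mathfrak a\times\mathfrak s$, and $B(\mathfrak s)=B_0$, so $\mathfrak s$ is reduced.

This decomposition is unique. In any product $\mathfrak{aff}(A)\times\mathfrak s$ with $A$ unital and $\mathfrak s$ reduced, $A$ is the ideal of $B$ generated by the idempotents, and $\mathfrak s$ is the centralizer of $A\oplus JA$.

### Step 2. A $J$-invariant complement to $\mathfrak s^\infty$

Let $\mathfrak s$ be reduced. Put $W=\mathfrak s^\infty$ and $\rho(x)=\operatorname{ad}_x|_W$. These operators commute and $\rho(\mathfrak s)W=W$, so zero is not a weight of $W\otimes\mathbb C$. Hence $T=\rho(x)$ is invertible for some $x$.

The action of $\mathfrak s$ on $\mathfrak s'/W$ is nilpotent. Therefore $\mathfrak s'=Z\oplus W$, where $Z$ is the generalized zero weight space of $\mathfrak s'$. Let $c$ be the $W$-component of $[Jx,x]$. For $u\in W$ and $y=x+Ju$,
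$$[Jy,y]=[Jx,x]+2Tu+u^2 .$$
(This substitution is used in [1, §4.2] in a case where $u^2=0$.)

The algebra $W\subset B(\mathfrak s)$ is nilpotent. Its powers $W^k$ are stable under $T$ by (1), and hence under $T^{-1}$. Put $F(u)=-\frac12T^{-1}(c+u^2)$. If $u-v\in W^k$, then $F(u)-F(v)\in W^{k+1}$. So iterating $F$ reaches a fixed point $u$. For this $u$ we have $[Jy,y]\in Z$.

The operator $\rho(Ju)$ is multiplication by $u$. It is nilpotent and commutes with $T$, so $\rho(y)$ is invertible. The generalized kernel $\mathfrak n$ of $\operatorname{ad}_y$ is therefore a subalgebra complementary to $W$. It is nilpotent, being isomorphic to $\mathfrak s/W$.

Since $[y,Jy]\in Z\subset\mathfrak n$, we have $Jy\in\mathfrak n$. For $z\in\mathfrak n$ it follows that $[y,Jz]=-[Jy,z]\in\mathfrak n$, and so $Jz\in\mathfrak n$. Thus $\mathfrak n$ is $J$-invariant.

### Step 3. The datum

For $w\in W$ write $Jw=\zeta w+Iw$, with $\zeta w\in\mathfrak n$ and $Iw\in W$. The equation $J^2w=-w$ says that $I^2=-1$ and $\zeta I=-J\zeta$. For $x\in\mathfrak n$, the two components of $[Jx,Jw]=[x,w]$ are
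$$[Jx,\zeta w]=0,\qquad \rho(Jx)I=\rho(x).$$
Thus $\zeta(W)\subset\mathfrak z(\mathfrak n)$. Also $I=-\rho(y)^{-1}\rho(Jy)$, so $I$ commutes with $\rho(\mathfrak n)$.

Use $I$ as multiplication by $i$. Then $\rho$ and $\zeta$ are antilinear and (C1) holds. The equation $[Jv,Jw]=0$ is the symmetry in (C2). Since $\rho(\zeta v)w=vw$, the operators $\rho(\zeta v)$ are nilpotent.

Conversely, the same equations show that every datum defines a pair $\mathfrak s$. By (C1), $\mathfrak s^\infty=W$ and $\mathfrak s'=\mathfrak n'\oplus W$. For $a=x+w\in\mathfrak s'$, the operator $\operatorname{ad}_{Ja}$ is nilpotent on $\mathfrak s/W$ and equals $\rho(\zeta w)$ on $W$. So $\mathfrak s$ is reduced.

### Step 4. Uniqueness of the datum

It suffices to show that $\mathfrak n$ is the only $J$-invariant subalgebra complementary to $W$. A complementary subalgebra is the graph of a real linear map $c:\mathfrak n\to W$ satisfying
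$$c([x,z])=\rho(x)c(z)-\rho(z)c(x).$$
Fix $x$ with $T=\rho(x)$ invertible, and put $u=T^{-1}c(x)$. The map $c_1(z)=c(z)-\rho(z)u$ satisfies $c_1\circ\operatorname{ad}_x=Tc_1$. Since $\operatorname{ad}_x$ is nilpotent on $\mathfrak n$, we get $c_1=0$.

If the graph is $J$-invariant, it contains $J(x+Tu)=Jx+\zeta Tu+iTu$. Hence
$$iTu=\rho(Jx+\zeta Tu)u=-iTu+\rho(\zeta u)Tu .$$
As $\rho(\zeta u)$ is nilpotent, $u=0$. This proves Theorem A. ∎

**Corollary 2.1.** *In every dimension:*

1. *$\mathfrak g=\mathfrak g'+J\mathfrak g'$ if and only if $\mathfrak g\cong\mathfrak{aff}(A)$ with $A$ unital.*
2. *$\mathfrak g$ is unimodular if and only if $A=0$ and $\operatorname{tr}_{\mathbb C}\rho=0$.*

*Proof.* If $W\ne0$, then $\rho\neq0$. Choose a nonzero weight $\chi$ of $\rho$ on the complex space $W$. It is antilinear, and it vanishes on $\mathfrak n'$ and on $\zeta(W)$. Extended by zero on $W$ and $\mathfrak{aff}(A)$, it annihilates $\mathfrak g'+J\mathfrak g'$. If $W=0$ and $\mathfrak n=\mathfrak n'+J\mathfrak n'$, then $\mathfrak n'=[\mathfrak n,\mathfrak n']$, which forces $\mathfrak n=0$. This proves the nontrivial direction of (1).

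For (2), $\operatorname{tr}\operatorname{ad}_{Je}=\dim A$, and $\operatorname{tr}\operatorname{ad}_x=2\operatorname{Re}\operatorname{tr}_{\mathbb C}\rho(x)$ for $x\in\mathfrak n$. ∎

## 3. Nilpotent pairs of dimension 8

Let $V$ be the space of $(1,0)$-forms. A pair is the same as a linear map $d:V\to V\wedge\bar V$ whose extension as a real antiderivation satisfies $d^2=0$. For a basis $\omega^j$ of $V$, write $\omega^{j\bar k}=\omega^j\wedge\bar\omega^k$. The conjugate of $\omega^{j\bar k}$ is $-\omega^{k\bar j}$. Put
$$P^j_t=t\,\omega^{1\bar j}+(1-t)\,\omega^{j\bar1},\qquad S=\omega^{1\bar3}+\omega^{2\bar2}+\omega^{3\bar1}.$$
**From now on, $t\in[0,1]$, $\varepsilon\in\{0,1\}$, and $\lambda,\lambda_j$ are complex numbers of modulus 1.**

**Theorem 3.1.** *Every nilpotent pair of dimension 8 is isomorphic to exactly one of the following. In all rows $d\omega^1=0$. In N1–N20, $d\omega^2=0$. In N21–N26, $d\omega^2=\omega^{1\bar1}$.*

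| | $d\omega^3$ | $d\omega^4$ | further parameters |
|---|---|---|---|
| N1 | $0$ | $\sum_{j=1}^k\lambda_j\omega^{j\bar j}$ | $0\le k\le3$; $(\lambda_j)$ up to order and a common rotation |
| N2 | $0$ | $\omega^{1\bar2}+\omega^{2\bar1}+i\omega^{2\bar2}+a\omega^{3\bar3}$ | $\lvert a\rvert\in\{0,1\}$ |
| N3 | $0$ | $\omega^{1\bar2}+a\omega^{2\bar1}+\omega^{3\bar3}$ | $\lvert a\rvert<1$ |
| N4 | $0$ | $\omega^{1\bar2}+a\omega^{2\bar1}$ | $0\le a<1$ |
| N5 | $0$ | $S+i(\omega^{2\bar3}+\omega^{3\bar2})$ | |
| N6 | $0$ | $\omega^{1\bar2}+\omega^{2\bar3}$ | |
| N7 | $\omega^{1\bar1}$ | $P^2_t$ | |
| N8 | $\omega^{1\bar2}$ | $\omega^{1\bar1}+\lambda\omega^{2\bar2}$ | |
| N9 | $\omega^{1\bar1}+\omega^{1\bar2}$ | $a\omega^{2\bar1}+\omega^{2\bar2}$ | $a\in\mathbb C\setminus\{1\}$ |
| N10 | $\omega^{1\bar1}$ | $\omega^{2\bar2}$ | |
| N11 | $\varepsilon\omega^{1\bar1}+\omega^{1\bar2}$ | $\omega^{2\bar1}$ | |
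| N12 | $\omega^{1\bar1}$ | $P^3_t+\varepsilon(\omega^{1\bar2}-\omega^{2\bar1})$ | |
| N13 | $\omega^{1\bar1}$ | $\omega^{2\bar2}+b\omega^{1\bar3}+c\omega^{3\bar1}$ | $[b:\bar c]\in\mathbb{CP}^1$ |
| N14 | $\omega^{1\bar1}$ | $S+\omega^{1\bar2}-\omega^{2\bar1}$ | |
| N15 | $\omega^{2\bar1}$ | $P^3_t$ | |
| N16 | $\omega^{2\bar1}$ | $\omega^{3\bar1}+\omega^{1\bar2}$ | |
| N17 | $\omega^{2\bar1}$ | $\omega^{1\bar3}+\omega^{3\bar1}+i\omega^{1\bar1}$ | |
| N18 | $\omega^{2\bar1}$ | $\omega^{2\bar2}+b\omega^{1\bar3}+c\omega^{3\bar1}$ | $[b:\bar c]\in\mathbb{CP}^1$ |
| N19 | $\omega^{2\bar1}$ | $\omega^{2\bar2}+\omega^{3\bar1}+\omega^{1\bar2}$ | |
| N20 | $\omega^{2\bar1}$ | $\omega^{2\bar2}+\lambda(\omega^{1\bar3}+\omega^{3\bar1}+i\omega^{1\bar1})$ | |
| N21 | $\omega^{1\bar2}$ | $\omega^{2\bar1}$ | |
| N22 | $\omega^{1\bar2}+a\omega^{2\bar1}$ | $S$ | $a\ge0$ |
| N23 | $\omega^{1\bar2}+\omega^{2\bar1}$ | $S+\omega^{2\bar1}$ | |
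| N24 | $\omega^{1\bar2}+2\omega^{2\bar1}$ | $S+i\omega^{2\bar1}$ | |
| N25 | $\omega^{2\bar1}$ | $P^3_t$ | |
| N26 | $\omega^{2\bar1}$ | $\omega^{3\bar1}+\omega^{1\bar2}$ | |

*Proof.* Put $V_0=0$ and $V_{k+1}=\{\omega\in V:d\omega\in V_k\wedge\bar V_k\}$. Let $\mathfrak g^0=\mathfrak g$ and $\mathfrak g^{k+1}=[\mathfrak g,\mathfrak g^k]$. Since $[\mathfrak g,J\mathfrak g^k]=\mathfrak g^{k+1}$, induction shows that $V_k$ is the annihilator of $\mathfrak g^k$ in $V$.

Call the sequence of nonzero numbers $\dim V_k/V_{k-1}$ the *type*. Its length is the nilpotency step. If $\dim V_1=1$, then $\dim V_2=2$. So the possible types are
$$(4),\quad(3,1),\quad(2,2),\quad(2,1,1),\quad(1,1,2),\quad(1,1,1,1).$$

We use the central extension method of Skjelbred and Sund, adapted to $J$. If $V=V_{k+1}$ with $k\geq1$, then $d$ embeds $V/V_k$ in
$$\{\text{closed forms in }V_k\wedge\bar V_k\}/dV_k .$$
Two pairs with the same $(V_k,d)$ are isomorphic exactly when these images are related by an automorphism of $(V_k,d)$. When the image is a line, we write $\Phi$ for a generator and $\mu\in\mathbb C^*$ for a factor rescaling it.

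Two elementary facts will be used repeatedly.

- **(F1)** Under $(b,c)\mapsto\mu(wb,\bar wc)$, with $\mu,w\in\mathbb C^*$, each nonzero vector is equivalent to exactly one $(t,1-t)$. For $0<t<1$ the stabilizer is $\{w\in\mathbb R^*,\ \mu=1/w\}$.
- **(F2)** The map $x\mapsto b\bar x+cx$ is onto $\mathbb C$ if and only if $|b|\ne|c|$. If $b=c$, its image is $b\mathbb R$.

### Types (4) and (3,1)

As in [9], we must classify $3\times3$ matrices up to ∗-congruence and nonzero scalars. By [6, Theorem 1(b)], every square complex matrix is ∗-congruent to a direct sum of canonical blocks, unique up to order. Written as forms, the blocks of size at most three are:

- the nilpotent Jordan blocks $0$, $\omega^{1\bar2}$ and $\omega^{1\bar2}+\omega^{2\bar3}$;
- $\lambda\omega^{1\bar1}$, $\lambda(\omega^{1\bar2}+\omega^{2\bar1}+i\omega^{2\bar2})$ and $\lambda(S+i\omega^{2\bar3}+i\omega^{3\bar2})$;
- $\omega^{1\bar2}+a\omega^{2\bar1}$ with $|a|>1$.

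In the last block, the basis $(a\omega^2,\omega^1)$ replaces $a$ by $1/\bar a$, so we may use $0<|a|<1$ instead. Positive scalars do not change the class. A scalar $\mu$ of modulus 1 fixes the classes of the Jordan blocks, sends $\lambda$ to $\mu\lambda$, and sends $a$ to $\mu^2a$. This gives N1–N6.

### Type (2,2)

We classify planes $L\subset V_1\wedge\bar V_1\cong M_2(\mathbb C)$ according to the rank of the quadratic form $\det|_L$.

*Rank 0.* Then $L=\alpha\wedge\bar V_1$ or $L=V_1\wedge\bar\alpha$. These two inequivalent cases are N7 with $t=1$ and $t=0$.

*Rank 1.* Up to scale, $L$ has a unique decomposable element $\alpha\wedge\bar\beta$, and $L\subset\alpha\wedge\bar V_1+V_1\wedge\bar\beta$. If $\alpha,\beta$ are proportional, then $L=\langle\omega^{1\bar1},b\omega^{1\bar2}+c\omega^{2\bar1}\rangle$ with $bc\ne0$. The remaining substitutions act as in (F1), giving N7 with $0<t<1$.

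Otherwise $L=\langle\omega^{1\bar2},\omega^{1\bar1}+a\omega^{2\bar2}\rangle$ with $a\ne0$. Only diagonal substitutions remain, and they multiply $a$ by arbitrary positive numbers. This gives N8.

*Rank 2.* There are exactly two decomposable lines. Taking their first factors as a basis gives
$$L=\langle p\omega^{1\bar1}+q\omega^{1\bar2},\ r\omega^{2\bar1}+s\omega^{2\bar2}\rangle,\qquad ps\ne qr.$$
The matrix $\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$ is determined up to scaling rows, scaling columns, and $(p,q,r,s)\mapsto(s,r,q,p)$. If $ps\ne0$ and $(q,r)\ne0$, we get N9 with $a=qr/ps$. If $q=r=0$, we get N10. If $ps=0$, we get N11.

### Type (2,1,1)

Let $M=d\omega^3\ne0$, and write
$$\Phi=\omega^3\wedge\bar\alpha+\beta\wedge\bar\omega^3+k\omega^{3\bar3}+N,$$
with $\alpha,\beta\in V_1$ and $N\in V_1\wedge\bar V_1$. Then $d\Phi=0$ means $k=0$ and $M\wedge\bar\alpha=M\wedge\bar\beta=0$. The type requires $(\alpha,\beta)\ne0$. So we may assume that $\alpha,\beta\in\mathbb C\omega^1$ and that $M$ is $\omega^{1\bar1}$ or $\omega^{2\bar1}$. These two choices of $M$ are inequivalent.

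**Case $M=\omega^{1\bar1}$.** Modulo $M$,
$$\Phi=b\omega^{1\bar3}+c\omega^{3\bar1}+p\omega^{1\bar2}+q\omega^{2\bar1}+r\omega^{2\bar2},\qquad(b,c)\ne0.$$
The automorphisms send $(\omega^1,\omega^2,\omega^3)$ to
$$(u\omega^1,\ v\omega^2+s\omega^1,\ |u|^2\omega^3+x\omega^1+y\omega^2),\qquad uv\ne0.$$
With $w=u|u|^2$, the vector $(b,c,p,q,r)$ becomes
$$\mu\big(wb,\ \bar wc,\ u\bar vp+s\bar vr+u\bar yb,\ \bar uvq+\bar svr+\bar uyc,\ |v|^2r\big).$$

Suppose $r=0$. Normalize $(b,c)=(t,1-t)$. The vanishing of $\bar bq-\bar pc$ is invariant. With $u=\mu=1$, the vector $(\bar p,q)$ becomes $v(\bar p,q)+y(t,1-t)$. It can thus be made $(0,0)$ or $(1,-1)$, according as $\bar bq-\bar pc$ vanishes or not. This gives N12.

Suppose $r\ne0$. Normalize $r=1$, so that $\mu=|v|^{-2}$. Then $(b,\bar c)$ is determined exactly up to a nonzero scalar. The parameter $s$ translates $p$ and $\bar q$ equally, so only $\delta=p-\bar q$ matters. It transforms by
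$$\delta\mapsto (u/v)\delta+u\bar y\,|v|^{-2}(b-\bar c).$$
If $b\ne\bar c$, we can make $\delta=0$. Otherwise take $b=c=1$, which forces $u=|v|^{2/3}$. The factor $u/v$ is still arbitrary, so the orbits are $\delta=0$ and $\delta\neq0$. This gives N13 and N14.

**Case $M=\omega^{2\bar1}$.** Modulo $M$,
$$\Phi=b\omega^{1\bar3}+c\omega^{3\bar1}+p\omega^{1\bar1}+q\omega^{1\bar2}+r\omega^{2\bar2},\qquad(b,c)\ne0.$$
The automorphisms are $(u\omega^1,\ v\omega^2,\ \bar uv\omega^3+x\omega^1+y\omega^2)$. With $w=u^2\bar v$, the coefficients become
$$\mu\big(wb,\ \bar wc,\ |u|^2p+u\bar xb+\bar uxc,\ u\bar vq+u\bar yb,\ |v|^2r\big).$$
So $q$ can be removed unless $b=0$. By (F2), $p$ can be removed unless $|b|=|c|$.

Suppose $r=0$, and normalize $(b,c)=(t,1-t)$. For $t=0$, the stabilizer multiplies $q$ by $u\bar v/(\bar u^2v)$, which is an arbitrary nonzero number. For $t=\frac12$, it multiplies the class of $p$ in $\mathbb C/\mathbb R$ by an arbitrary nonzero real number. This gives N15–N17.

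Suppose $r\neq0$, and normalize $r=1$. Then $(b,\bar c)$ is multiplied by $u^2/v$, and its stabilizer has $v=u^2$. If $b=0$, the stabilizer sends $q$ to $q/u$, giving the extra orbit N19.

If $|b|=|c|$, normalize $b=c=\lambda$, where $\lambda$ is determined up to sign. The stabilizer multiplies the class of $p$ in $\mathbb C/\lambda\mathbb R$ by arbitrary positive numbers, so $p\in\{0,\pm i\lambda\}$. The choice $u=1$, $v=-1$ sends $(\lambda,p)$ to $(-\lambda,p)$. Each orbit with $p\neq0$ therefore has exactly one representative with $p=i\lambda$. This gives N20. The remaining orbits are N18.

### Types (1,1,2) and (1,1,1,1)

Here $d\omega^2=\omega^{1\bar1}$. Modulo this form, the closed forms in $V_2\wedge\bar V_2$ are spanned by $\omega^{1\bar2}$ and $\omega^{2\bar1}$. So type $(1,1,2)$ is N21.

The automorphisms of $V_2$ are $(u\omega^1,|u|^2\omega^2+s\omega^1)$. In type $(1,1,1,1)$, (F1) therefore gives $d\omega^3=b\omega^{1\bar2}+c\omega^{2\bar1}$, where $(b,c)$ is either $(0,1)$ or $(1,a)$ for a unique $a\ge0$.

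For $\Phi=\sum_{j,k\le3}f_{jk}\omega^{j\bar k}$, the $(1,2)$-part of $d\Phi$ is
$$(f_{22}-bf_{31})\omega^{1\bar1\bar2}+f_{23}\omega^{1\bar1\bar3}+cf_{32}\omega^{2\bar1\bar2}+f_{33}(b\omega^{1\bar2\bar3}+c\omega^{2\bar1\bar3}).$$
Applying this also to $\bar\Phi$, we find that $\Phi$ is closed exactly when
$$f_{23}=f_{32}=f_{33}=0,\qquad f_{22}=bf_{31}=bf_{13}.$$

**Case $(b,c)=(1,a)$.** Up to scale and modulo $dV_3$, we have $\Phi=S+\delta\omega^{2\bar1}$. The automorphism group is generated by the diagonal maps with entries $(u,|u|^2,u|u|^2)$, where $u$ is real if $a>0$, and the maps
$$(\omega^1,\ \omega^2+s\omega^1,\ \omega^3+(\bar s+as)\omega^2+x\omega^1).$$
Modulo $\omega^{1\bar1}$, the latter add $(2s+a\bar s)\omega^{1\bar2}+(2\bar s+as)\omega^{2\bar1}$ to $\Phi$. Since $\omega^{1\bar2}\equiv-a\omega^{2\bar1}$, they act by
$$\delta\mapsto\delta+(2-a^2)\bar s-as .$$
By (F2), $\delta$ can be removed unless $a=1$ or $a=2$. For $a=1$ the available translations are $i\mathbb R$, and for $a=2$ they are $\mathbb R$. In both cases the diagonal maps send $\delta$ to $\delta/u$ with $u\in\mathbb R^*$. This gives N22–N24.

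**Case $(b,c)=(0,1)$.** Modulo $dV_3$, we have $\Phi=f\omega^{1\bar3}+g\omega^{3\bar1}+p\omega^{1\bar2}$ with $(f,g)\ne0$. The automorphism group is generated by the diagonal maps with entries $(u,|u|^2,\bar u|u|^2)$ and the maps $(\omega^1,\omega^2+s\omega^1,\omega^3+s\omega^2+x\omega^1)$. The former act by $(f,g,p)\mapsto\mu(u^2f,\bar u^2g,up)$, after absorbing $|u|^2$ into $\mu$. The latter add $f\bar s$ to $p$.

Normalize $(f,g)=(t,1-t)$. If $t>0$, we can remove $p$. If $t=0$, then $p$ is multiplied by the arbitrary nonzero factor $u/\bar u^2$. This gives N25 and N26. ∎

## 4. Non-nilpotent pairs of dimension 8

A *marked pair* is a nilpotent pair with a chosen nonzero closed $(1,0)$-form $\omega^1$. In complex dimension 2 there are two, given by $d\omega^2=\varepsilon\omega^{1\bar1}$.

**Lemma 4.1.** *The marked pairs of complex dimension 3 are, without repetition:*

| | $d\omega^2$ | $d\omega^3$ | further parameters |
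|---|---|---|---|
| M1 | $0$ | $0$ | |
| M2 | $0$ | $\omega^{1\bar1}$ | |
| M3 | $0$ | $P^2_t$ | |
| M4 | $0$ | $\omega^{1\bar2}+\omega^{2\bar1}+i\omega^{1\bar1}$ | |
| M5 | $0$ | $\omega^{2\bar2}+a\omega^{1\bar1}$ | $\lvert a\rvert\in\{0,1\}$ |
| M6 | $0$ | $\omega^{2\bar2}+\omega^{1\bar2}+a\omega^{1\bar1}$ | $a\in\mathbb C$ |
| M7 | $\omega^{1\bar1}$ | $b\omega^{1\bar2}+c\omega^{2\bar1}$ | $[b:c]\in\mathbb{CP}^1$ |

*Proof.* In type $(1,1,1)$, the equation $d\omega^2=\omega^{1\bar1}$ fixes $\omega^2$ modulo $\omega^1$. This gives M7.

Otherwise $d\omega^2=0$ and $d\omega^3=a\omega^{1\bar1}+b\omega^{1\bar2}+c\omega^{2\bar1}+r\omega^{2\bar2}$. Under $\omega^2\mapsto v\omega^2+s\omega^1$ and rescaling, $(a,b,c,r)$ becomes
$$\mu\big(a+b\bar s+cs+r|s|^2,\ \bar v(b+rs),\ v(c+r\bar s),\ |v|^2r\big).$$
If $r\ne0$, normalize $r=1$ and $c=0$. The remaining action is $(a,b)\mapsto(a/|v|^2,b/v)$, giving M5 and M6. If $r=0$ and $(b,c)\ne0$, then (F1) and (F2) give M3 and M4. The remaining cases are M1 and M2. ∎

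Let $X_j$ be the complex basis of $\mathfrak n$ dual to $\omega^j$. In (R1)–(R3) below, $\mathfrak n$ is marked and $\rho(x)=\overline{\omega^1(x)}\,T$.

**Theorem 4.2.** *The reduced non-nilpotent pairs of dimension at most 8 are given, without repetition, by the following data.*

- **(R1)** $\mathfrak n=\mathbb C$ and $\zeta=0$. The matrix $T\in GL_r(\mathbb C)$, $1\le r\le3$, is taken up to similarity and scalars.
- **(R2)** $\dim_{\mathbb C}\mathfrak n=2$, $d\omega^2=\varepsilon\omega^{1\bar1}$, and $\zeta(w)=\overline{f(w)}X_2$ with $f\in W^*$. Either $W=\mathbb C$, $T=1$ and $f\in\{0,1\}$, or $W=\mathbb C^2$ and one of the following holds:
  - $T=\operatorname{diag}(1,\nu)$ and $f=0$, with $\nu\in\mathbb C^*$ up to inversion;
  - $T=\operatorname{diag}(1,\nu)$ and $f=(1,0)$, with $\nu\in\mathbb C^*$;
  - $T=\operatorname{diag}(1,\nu)$ and $f=(1,1)$, with $\nu\in\mathbb C^*\setminus\{1\}$ up to inversion;
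  - $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $f\in\{0,(1,0),(0,1)\}$.
- **(R3)** $\mathfrak n$ is one of M1–M7, $W=\mathbb C$, $T=1$ and $\zeta(w)=\bar wz$. Here $z\in\{0,X_3\}$, and for M2 also $z=X_2$.
- **(R4)** $W$ is one of the algebras $C=\mathbb C\times\mathbb C$ or $C=\mathbb C[x]/(x^2)$. The pair $\mathfrak n$ is abelian and equals $C$ with the opposite complex structure, $\rho$ is multiplication, and $\zeta(w)=cw$. Here $c=0$, and for the second algebra also $c=x$.

*The remaining non-nilpotent pairs of dimension 8 are, without repetition, the products $\mathfrak{aff}(A)\times\mathfrak s$ with $1\le\dim A\le4$ and $\dim\mathfrak s=8-2\dim A$. Here $\mathfrak s$ is either a nilpotent pair (listed in [1]) or comes from (R1) or (R2). The algebra $A$ is an unordered product of algebras from the list*
$$\mathbb R[x]/(x^k)\ (1\le k\le4),\qquad\mathbb C,\qquad\mathbb C[x]/(x^2),\qquad\mathbb R[x,y]/(x,y)^2,$$
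$$\mathbb R[x,y,z]/(x,y,z)^2,\qquad\mathbb R[x,y]/(xy,\,x^3,\,y^2-\kappa x^2)\ \ (\kappa=0,\pm1).$$

*Proof.* By Theorem A, the first assertion amounts to classifying data with $W\ne0$ and $\dim_{\mathbb C}\mathfrak n+\dim_{\mathbb C} W\le4$.

Suppose $\rho$ has complex rank one. Then $\rho=\bar\omega^1T$, with $\omega^1$ closed and $T$ invertible. Condition (C2) says exactly that $\zeta$ takes values in $K=\mathfrak z(\mathfrak n)\cap\ker\omega^1$. If $\dim_{\mathbb C}\mathfrak n=1$, then $K=0$ and we get (R1).

If $\dim_{\mathbb C}\mathfrak n=2$, then $K=\mathbb CX_2$, and automorphisms rescale $\omega^1$ arbitrarily. So the equivalence is $(T,f)\sim(\mu gTg^{-1},fg^{-1})$, where a rescaling of $X_2$ is absorbed into $g$. Put $T$ in Jordan form. Its centralizer has two orbits on $W^*$ if $T$ is scalar, four if $T$ has distinct eigenvalues, and three if $T$ is a Jordan block of size two. Exchanging the eigenvalues inverts $\nu$ and exchanges the coordinates of $f$. This gives (R2).

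If $\dim_{\mathbb C}\mathfrak n=3$, the normalization $T=1$ fixes $\omega^1$, and Lemma 4.1 applies. The vector $z\in K$ matters up to scale and marked automorphisms. For M3–M7, $K=\mathbb CX_3$. For M1 and M2, $K=\langle X_2,X_3\rangle$. The automorphisms of M1 are transitive on the lines of $K$. Those of M2 fix $\mathbb CX_3$ and are transitive on the other lines. This gives (R3).

Suppose $\rho$ has rank at least two. Then $\dim_{\mathbb C}\mathfrak n=\dim_{\mathbb C} W=2$ and $\rho$ is injective, so $\mathfrak n$ is abelian. The centralizer of a non-scalar $2\times2$ matrix is a two-dimensional algebra over which $W$ is free of rank one. Hence $C=\rho(\mathfrak n)$ is such an algebra, and we identify $W$ with $C$. By (C2), $\rho(\zeta w)=cw$ with $c=\rho(\zeta1)$ nilpotent. Rescaling $W$ rescales $c$. This gives (R4).

Finally, $A$ is uniquely a product of local algebras. A local algebra with residue field $\mathbb C$ contains $\mathbb C$, by Hensel's lemma. In real dimension at most 4 it is therefore $\mathbb C$ or $\mathbb C[x]/(x^2)$. If the residue field is $\mathbb R$, then the maximal ideal $\mathfrak m$ is principal, or $\mathfrak m^2=0$, or $\dim\mathfrak m/\mathfrak m^2=2$ and $\dim\mathfrak m^2=1$. In the last case the algebra corresponds to a nonzero real binary quadratic form up to equivalence and scale, which gives the three values of $\kappa$. ∎

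By Corollary 2.1, the unimodular non-nilpotent pairs of dimension 8 are those in (R1) with $r=3$ and $\operatorname{tr}T=0$, and the six in (R2) with $\nu=-1$.

## 5. The underlying Lie algebras

We identify a real $(1,1)$-form $i\sum h_{jk}\omega^{j\bar k}$ with the Hermitian form $\sum h_{jk}\omega^{j\bar k}$. Spans of Hermitian forms are taken over $\mathbb R$. Put $D_j=\omega^{j\bar j}$ and
$$G=\omega^{1\bar2}+\omega^{2\bar1},\quad G'=i(\omega^{1\bar2}-\omega^{2\bar1}),\quad H=\omega^{1\bar3}+\omega^{3\bar1},\quad H'=i(\omega^{1\bar3}-\omega^{3\bar1}).$$

Let $U$ be the space of exact real 2-forms. If $d\omega^j=h_j+ih_j'$ with $h_j,h_j'$ Hermitian, then $U$ is spanned by the $h_j$ and $h_j'$.

If $\mathfrak q$ is a quotient of $\mathfrak g$ by a central ideal, then $\mathfrak g$ is determined by its dimension, by $\mathfrak q$, and by $U\subset\Lambda^2\mathfrak q^*$. Indeed, a basis of $\mathfrak q^*$ extends to one of $\mathfrak g^*$ by adding primitives of a basis of $U$ modulo $d\mathfrak q^*$, and then closed forms.

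Let $2m$ be the codimension of the centre. Then $U$ consists of $m\times m$ Hermitian matrices. Their ranks are invariants of the real Lie algebra. So is the determinant on $U$, up to a factor, because it is proportional to the Pfaffian.

**Theorem 5.1.** *The 8-dimensional nilpotent Lie algebras admitting an abelian complex structure are 18 algebras of step at most two, 17 of step three, and the following algebras of step four:*

- *the algebras $\mathfrak f_a$, $a\in[0,\infty]$, where $\mathfrak f_a$ underlies N22 for $a<\infty$ and $\mathfrak f_\infty$ underlies N25 with $t=\frac12$;*
- *the algebra underlying N23;*
- *the algebra underlying N26.*

*They are pairwise non-isomorphic. Those of step at most three are listed in the proof.*

*Proof.* **Step at most two.** In N1, rescaling or conjugating $\omega^j$ multiplies $\lambda_j$ by any nonzero real number. Real linear changes of $\omega^4$ act triply transitively on the real lines in $\mathbb C$. So the Lie algebra depends only on the partition of $k$ given by the multiplicities of the $\lambda_j^2$. This gives seven algebras.

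In N2, rescale or conjugate $\omega^3$, and add a real multiple of $\omega^2$ to $\omega^1$. This reduces $U$ to $\langle G,D_2\rangle$, $\langle G+D_3,D_2\rangle$ or $\langle G,D_2+D_3\rangle$, according as $a=0$, $a=\pm1$ or $a\notin\mathbb R$. In N3 and N4, applying the inverse of $z\mapsto z-a\bar z$ to $\omega^4$ and rescaling reduces to $a=0$. Thus N1–N6 give at most 14 algebras.

Four of these have $\dim U\le1$, and they are distinguished by $m$. Three have $\dim U=m=2$, with definite, indefinite and degenerate determinant respectively. The other seven have $\dim U=2$ and $m=3$. They are distinguished by the following table, where determinants are given up to linear substitution and scale.

| pair | determinant | least nonzero rank |
|---|---|---|
| N1, partition $2+1$ | $x^2y$ | 1 |
| N1, partition $1+1+1$ | $xy(x+y)$ | 2 |
| N2, $a=\pm1$ | $x^3$ | 1 |
| N2, $a\notin\mathbb R$ | $x^2y$ | 2 |
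| N3 | $x(x^2+y^2)$ | 2 |
| N5 | $x^3$ | 2 |
| N6 | $0$ | 2 |

In N7–N11, $U$ is a subspace of dimension at least two in the Lorentz space of Hermitian $2\times2$ matrices. Up to sign, every Lorentz transformation is induced by a real linear substitution, namely an element of $SL_2(\mathbb C)$, possibly followed by conjugation. By Witt's theorem, the Lie algebra depends only on $\dim U$ and the signature of $\det|_U$.

The three planes have already occurred. There are also three hyperplanes (definite, indefinite, degenerate) and the whole space. They occur in N8 with $\lambda=-1$, N8 with $\lambda=1$, N7 with $t=0$, and N8 with $\lambda=i$, respectively. The total is 18.

**Step three.** In N12–N20, the diagonal automorphisms from Section 3 with $v=1$ multiply $\omega^{1\bar3}$ by any $w\in\mathbb C^*$, while fixing $D_2$ and the line $\mathbb RD_1$. Put $h(w)=w\omega^{1\bar3}+\bar w\omega^{3\bar1}$. We have
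$$\begin{aligned}
P^3_t+\varepsilon(\omega^{1\bar2}-\omega^{2\bar1})&=\tfrac12H-i\big((t-\tfrac12)H'+\varepsilon G'\big),\\
D_2+b\omega^{1\bar3}+c\omega^{3\bar1}&=D_2+h\big(\tfrac{b+\bar c}2\big)+i\,h\big(\tfrac{b-\bar c}{2i}\big),\\
\bar\lambda\big(D_2+\lambda(H+iD_1)\big)&=H+(\operatorname{Re}\lambda)D_2+i\big(D_1-(\operatorname{Im}\lambda)D_2\big).
\end{aligned}$$
The two arguments of $h$ are linearly dependent over $\mathbb R$ exactly when $|b|=|c|$.

Let $U_1=U\cap\Lambda^2(\ker d|_{\mathfrak g^*})$. It consists of the elements of $U$ with $h_{13}=0$. Diagonal automorphisms, together with $\omega^3\mapsto\omega^3+x\omega^1$ in N20, reduce $U$ to one of the following. The last column is the cubic $\alpha\mapsto\alpha\wedge\alpha\wedge\alpha$ on $U$, which is proportional to $|h_{13}|^2h_{22}$.

| pairs | basis of $U_1$ | rest of a basis of $U$ | cubic |
|---|---|---|---|
| N12, $\varepsilon=0$, $t=\frac12$ | $D_1$ | $H$ | $0$ |
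| N13, $b=\bar c$ | $D_1$ | $H+D_2$ | $x^3$ |
| N12, $\varepsilon=0$, $t\ne\frac12$ | $D_1$ | $H,\ H'$ | $0$ |
| N12, $\varepsilon=1$, $t\ne\frac12$ | $D_1$ | $H,\ H'+G'$ | $0$ |
| N13, $\lvert b\rvert\ne\lvert c\rvert$ | $D_1$ | $H,\ H'+D_2$ | $(x^2+y^2)y$ |
| N12, $\varepsilon=1$, $t=\frac12$ | $D_1,G'$ | $H$ | $0$ |
| N14 | $D_1,G'$ | $H+D_2$ | $x^3$ |
| N13, other cases | $D_1,D_2$ | $H$ | $x^2y$ |
| N15, $t=\frac12$ | $G,G'$ | $H$ | $0$ |
| N18, $b=\bar c$ | $G,G'$ | $H+D_2$ | $x^3$ |
| N15, $t\ne\frac12$; N16 | $G,G'$ | $H,\ H'$ | $0$ |
| N18, $\lvert b\rvert\ne\lvert c\rvert$; N19 | $G,G'$ | $H,\ H'+D_2$ | $(x^2+y^2)y$ |
| N17 | $G,G',D_1$ | $H$ | $0$ |
| N20, $\lambda=\pm1$ | $G,G',D_1$ | $H+D_2$ | $x^3$ |
| N18, other cases | $G,G',D_2$ | $H$ | $x^2y$ |
| N20, $\operatorname{Im}\lambda>0$ | $G,G',D_1-D_2$ | $H$ | $x^2y$ |
| N20, $\operatorname{Im}\lambda<0$ | $G,G',D_1+D_2$ | $H$ | $x^2y$ |

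After renumbering, N21 has the Lie algebra of the third row. The third and fourth rows have centres of dimensions 4 and 2. Any other two rows are distinguished by $\dim U$, $\dim U_1$, the quadratic form $\alpha\mapsto\alpha\wedge\alpha$ on $U_1$ up to scale, or the cubic. This gives 17 algebras.

**Step four.** In N22–N26, the dual of $\mathfrak q=\mathfrak g/\mathfrak z(\mathfrak g)$ is spanned by the real and imaginary parts of $\omega^1,\omega^2,\omega^3$. We have $\dim\mathfrak q'=2$ only for $\mathfrak f_1$ and N23. These have $\dim U=3$ and $4$, respectively.

In all other cases, $\mathfrak q$ has a complex coframe $\omega^1,\omega^2,\tau$ with $d\tau=\omega^{2\bar1}$. For N25 and N26 take $\tau=\omega^3$. For N22 and N24 solve $\omega^3=a\tau-\bar\tau$, which is possible because $a\ne1$. In particular $\omega^{1\bar2}$ and $\omega^{2\bar1}$ are exact on $\mathfrak q$. So N24 lies on $\mathfrak f_2$. Likewise N25 with $t\ne\frac12$ and N26 lie on a single algebra, the only one here with $\dim U=5$.

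It remains to separate the $\mathfrak f_a$ with $a\ne1$. Modulo forms exact on $\mathfrak q$, the space $U\otimes\mathbb C$ is spanned by $a\Psi+\Theta$, or by $\Psi$ if $a=\infty$, where
$$\Psi=\omega^1\wedge\bar\tau+\tau\wedge\bar\omega^1,\qquad\Theta=\omega^{2\bar2}-\omega^1\wedge\tau-\bar\tau\wedge\bar\omega^1.$$

An isomorphism induces an automorphism of $\mathfrak q$. This preserves the complex spans $E_1=\langle\omega^1,\bar\omega^1\rangle$ and $E_2=E_1+\langle\omega^2,\bar\omega^2\rangle$, which are annihilators of terms of the upper central series. It also preserves the exact forms, and hence the span of $\omega^1\otimes\bar\omega^2$ and $\bar\omega^1\otimes\omega^2$ in $E_1\otimes(E_2/E_1)$. So it permutes these two lines, the only decomposable ones in the span.

Conjugating $\omega^1,\omega^2,\tau$ is an automorphism that exchanges the two lines and negates both $\Psi$ and $\Theta$. We may therefore assume that both lines are fixed. The structure equations then force
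$$\omega^1\mapsto u\omega^1,\qquad\omega^2\mapsto|u|^2\omega^2\bmod E_1,\qquad\tau\mapsto\bar u|u|^2\tau\bmod E_2 .$$
The coefficients of $\omega^1\wedge\bar\tau$ and $\omega^1\wedge\tau$ are multiplied by $u^2|u|^2$ and $|u|^4$. The modulus of their ratio, which is $a$, is therefore invariant. ∎

Write $\mathfrak k=\mathfrak h_3\times\mathbb R$ for the marked pair of complex dimension 2 with $d\omega^2=\omega^{1\bar1}$. Write $\ltimes_T$ for the action $\bar\omega^1T$.

**Theorem 5.2.** *The 8-dimensional non-nilpotent Lie algebras admitting an abelian complex structure are, without repetition:*

1. *The 33 algebras $\mathfrak{aff}(A)\times\mathfrak n$, where $A\neq0$ is unital and $\mathfrak n$ is nilpotent and admits an abelian complex structure.*
2. *The algebra $\mathfrak{aff}(\mathbb R)\times(\mathfrak k\ltimes_1\mathbb C)$.*
3. *The algebras $\mathfrak{aff}(\mathbb R)\times(\mathbb C\ltimes_T\mathbb C^2)$, $\ \mathbb C^2\ltimes_T\mathbb C^2$, $\ \mathfrak k\ltimes_T\mathbb C^2$ and $\mathbb C\ltimes_T\mathbb C^3$. The invertible matrix $T$ is taken up to similarity, scalars and complex conjugation.*
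4. *Ten algebras $\mathfrak n\ltimes_1\mathbb C$, one for each of the following cases:*
   - *M2;*
   - *M3 with $t=\frac12$, or with $t\ne\frac12$;*
   - *M4;*
   - *M5 with $a=\pm1$, or with $a\notin\mathbb R$;*
   - *M6 with $\kappa=\operatorname{Re}a+(\operatorname{Im}a)^2-\frac14$ negative, zero, or positive;*
   - *M7 with $|b|\ne|c|$.*
5. *The algebras $\mathfrak n\ltimes_1\mathbb C$ from M7 with $[b:c]=[1:\lambda]$ and $\operatorname{Im}\lambda\ge0$.*

*Proof.* The bracket in Theorem A does not involve $\zeta$. The Lie algebra in (R4) is $\mathfrak{aff}(C)$, and $\mathbb C\ltimes_1\mathbb C\cong\mathfrak{aff}(\mathbb C)$. Hence all pairs of Theorem 4.2 outside (R3) lie on algebras in (1)–(3).

Theorem 4.2 gives $1,3,5,14$ unital algebras of dimensions $1,2,3,4$. By [1], there are $8,2,1,1$ choices for $\mathfrak n$ in dimensions $6,4,2,0$. So (1) has $8+6+5+14=33$ entries. They are distinct, because $A\cong\operatorname{ad}(\mathfrak g)|_{\mathfrak g^\infty}$ and $\mathfrak n$ is the kernel of the action of $\mathfrak g/\mathfrak g^\infty$ on $\mathfrak g^\infty$.

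Consider the invariant $(\dim\operatorname{ad}(\mathfrak g)|_{\mathfrak g^\infty},\ \dim\mathfrak g^\infty)$. It equals $(\dim A,\dim A)$ in (1), $(3,3)$ in (2), and $(2,2)$ in (R3). For the four families in (3) it equals $(3,5)$, $(2,4)$, $(2,4)$ and $(2,6)$. Whether $\mathfrak g/\mathfrak g^\infty$ is abelian separates (2) from the algebras in (1) with $\dim A=3$. It also separates the two families with invariant $(2,4)$.

In (3), the non-real weights on $\mathfrak g^\infty\otimes\mathbb C$ lie on the two lines $\mathbb C\bar\omega^1$ and $\mathbb C\omega^1$. The actions on the corresponding summands are $\bar\omega^1T$ and $\omega^1\bar T$. So the Lie algebra determines $T$ up to the stated operations. Conversely, these operations are realized by changing the basis of $W$, by rescaling $\omega^1$ through an automorphism, and by conjugating all coordinates.

In (R3), the Lie algebra determines, and is determined by, the real Lie algebra $\mathfrak n$ with the unordered pair $\{\omega^1,\bar\omega^1\}$. It can belong to (1) only with $A=\mathbb C$. Those two algebras come from M1 and from M5 with $a=0$, where the space $U$ of $\mathfrak n$ is $0$ and $\langle D_2\rangle$, respectively.

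For the first nine cases of (4), in order, substitutions fixing $\omega^1$ reduce $U$ to
$$\langle D_1\rangle,\quad\langle G\rangle,\quad\langle G,G'\rangle,\quad\langle G,D_1\rangle,\quad\langle D_1+D_2\rangle,\quad\langle D_1,D_2\rangle,\quad\langle G',D_2+\operatorname{sgn}(\kappa)D_1\rangle.$$
For M5 with $a=-1$, conjugate $\omega^2$. For M6, substitute $\omega^2\mapsto\omega^2+(-\frac12+i\operatorname{Im}a)\omega^1$ and rescale $\omega^2$. These nine spaces and the previous two are distinguished by $\dim U$, by $\alpha\mapsto\alpha\wedge\alpha$ up to scale, by whether $D_1\in U$, and by whether $D_1\wedge U=0$.

Only M7 is 3-step. If $|b|\ne|c|$, then $U=\langle D_1,G,G'\rangle$, giving one algebra. Otherwise $\dim U=2$ and $d\omega^3=\omega^{1\bar2}+\lambda\omega^{2\bar1}$. An isomorphism fixing $\omega^1$ preserves the annihilator of the centre. It therefore sends $\omega^2$ to $p\omega^2+q\bar\omega^2$ modulo $\omega^1,\bar\omega^1$, and $d\omega^2=\omega^{1\bar1}$ gives $p-q=1$.

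The image of $d\omega^3$ must be exact, so its $\omega^1\wedge\omega^2$ coefficient $\bar q$ vanishes. Hence $p=1$ and $\lambda$ is preserved. Conjugating all coordinates exchanges $\omega^1$ with $\bar\omega^1$ and replaces $\lambda$ by $\bar\lambda$. This gives (5). ∎
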